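# Polarizations and Hessians: a short proof of Schwarz's classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schwarz classified the irreducible modules $V$ of a simple complex algebraic group for which polarizations generate the invariants of $V\oplus V$. His proof rests on the classification of coregular representations and on computer calculations. We give a direct proof that uses neither. If polarizations generate, then every quadratic form invariant under a principal isotropy group is the Hessian of an invariant. When $V$ has nonconstant invariants, this forces one inequality on the highest weight, and the list is read off from it. Otherwise a dimension count suffices.

## 1. Introduction

We work over $\mathbb C$. Throughout, $G$ is a connected semisimple group with Lie algebra $\mathfrak g$, and $V$ is a finite-dimensional $G$-module. We write $kV$ for the direct sum of $k$ copies of $V$.

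The *polarizations* of $f\in\mathbb C[V]^G$ are the coefficients of $f(t_1x_1+\dots+t_kx_k)$, viewed as a polynomial in the $t_i$. We say that $V$ has the *$k$-polarization property* if polarizations generate $\mathbb C[kV]^G$. Simple roots $\alpha_i$ and fundamental weights $\omega_i$ are numbered as in [B].

**Theorem 1** (Schwarz [S2, Theorem 4.3]). *Let $G$ be simple and let $V$ be a nontrivial irreducible module with the 2-polarization property. Then, up to a possibly outer isomorphism, the highest weight of $V$ and the type of $G$ are on the following list.*

1. $(\omega_1,A_n)$, $n\ge2$.
2. $(2\omega_1,A_n)$, $n\ge1$.
3. $(\omega_2,A_n)$, $n\ge4$.
4. $(\omega_1,B_n)$, $n\ge2$, *and* $(\omega_1,D_n)$, $n\ge3$.
5. $(\omega_1,G_2)$.
6. $(\omega_3,B_3)$.
7. $(\omega_1,E_6)$.

### Previous work

The standard modules of the classical groups are covered by classical invariant theory [W]. Losik, Michor and Popov [LMP] determined when the invariants are integral over the polarizations for $\mathrm{SL}_2$-modules and for adjoint modules.

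The only proof of Theorem 1 that I know of is Schwarz's. He shows that the polarization property passes to slice representations, and finds obstructions for possibly disconnected groups of rank one. The analysis of slices in [S1] then eliminates all non-coregular modules except $S^3\mathbb C^4$, which is treated with the program LiE. Finally he goes through the Kac–Popov–Vinberg list of coregular modules [KPV], using the tables of [S1] and further computations of invariants.

### What is new

The theorem is Schwarz's, and the proof is new. Two uniform statements replace the steps above. Suppose that $V$ is irreducible, has the 2-polarization property, and has a nonconstant invariant.

* The quotient $V/\!/G$ is one-dimensional, and the differential of the orbit map at a suitable point is a multiple of a partial isometry (Proposition 2). This holds for semisimple groups, not only simple ones.
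* For simple $G$, the highest weight $\lambda$ satisfies $(\lambda,\lambda-w_0\lambda)\le(\lambda,\theta+\alpha)$ for every root $\alpha$ with $(\lambda,\alpha)>0$ (Proposition 3). Here $\theta$ is the highest root and $w_0$ is the longest element of the Weyl group.

Sections 2–4 prove Theorem 1. They use no result of [S1], [S2] or [KPV], no table of invariants or generic stabilizers, and no computer. Section 5 is a supplement. It proves the converse and recovers Schwarz's results for $k\ge3$ and for reducible modules.

The idea of localizing at a closed orbit comes from [S2]. There the directions tangent to the orbit are discarded, while here they carry the argument. Our methods are also related to those of Dadok and Kac [DK] and of Kempf and Ness [KN]. Conditions on $\lambda-w_0\lambda$ of a similar kind occur in the study of secant varieties [Z]. No result from these three sources is used.

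### Tools

We use three standard facts from invariant theory.

**(T1)** Restriction of invariants to a closed $G$-stable subvariety of a $G$-module is surjective. This follows from complete reducibility.

**(T2)** $\dim V/\!/G\ge\dim V-\dim G$. This follows from Rosenlicht's theorem, since $G$ has no nontrivial characters and so every rational invariant is a quotient of polynomial invariants [PV, §§2–3].

**(T3)** (Luna's slice theorem at a principal point [L, §III], [PV, §6].) There are a point $v\in V$ with closed orbit and reductive stabilizer $H$, and a decomposition into $H$-modules
$$V=\mathfrak gv\oplus\mathfrak c\oplus N,$$
such that:

* $H$ acts trivially on $\mathfrak c$, and $\dim\mathfrak c=\dim V/\!/G$;
* $\mathbb C[N]^H=\mathbb C$;
* the map $G\times_HN\to V$, $[g,n]\mapsto g(v+n)$, is an isomorphism onto the fibre of $V\to V/\!/G$ through $v$.

## 2. The principal orbit

Take $v,H,\mathfrak c,N$ as in (T3). Choose maximal compact subgroups $M\subset H$ and $K\subset G$ with $M\subset K$, and let $\mathfrak k$ be the Lie algebra of $K$. Give $V$ a $K$-invariant Hermitian product $\langle\,,\rangle$, linear in the first variable, with $|v|=1$ if $v\neq0$.

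Let $(\,,)$ be a positive multiple of the Killing form. Let $X\mapsto X^*$ be the conjugate-linear map of $\mathfrak g$ that equals $-1$ on $\mathfrak k$. Then $X^*$ acts on $V$ as the adjoint of $X$, and $\langle X,Y\rangle=(X,Y^*)$ is a Hermitian product on $\mathfrak g$.

Let $\mathfrak h$ be the Lie algebra of $H$ and put $\mathfrak m=\mathfrak h^\perp$. Then $\mathfrak g=\mathfrak h\oplus\mathfrak m$, both summands are stable under $*$, and $\mathfrak gv\cong\mathfrak m$ is a self-dual $H$-module.

**Proposition 2.** *Suppose that $V$ has the 2-polarization property, that $\mathbb C[V]^G\ne\mathbb C$, and that no nonzero ideal of $\mathfrak g$ kills a nonzero vector of $V$. Then $V^H=\mathbb Cv$ and $\dim V/\!/G=1$. If $V$ is irreducible, there is $a>0$ such that the map $A:\mathfrak g\to V$, $X\mapsto Xv$, satisfies*
$$AA^*y=a\,\bigl(y-\langle y,v\rangle v\bigr)\qquad(y\in V).\tag{1}$$

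The hypothesis on ideals holds if $G$ is simple and $V^G=0$. It also holds if $\mathfrak g$ acts faithfully and irreducibly.

*Proof.* We have $v\neq0$, since otherwise $H=G$ and $V=N$, contrary to $\mathbb C[V]^G\ne\mathbb C$.

By (T3), $G\times_H(N\times V)$ is a closed subvariety of $2V$. So by (T1), every element of $\mathbb C[N\times V]^H$ has the form $(n,y)\mapsto\Psi(v+n,y)$ with $\Psi\in\mathbb C[2V]^G$. The polarizations of an invariant $f$ are its Taylor coefficients $\frac1{j!}d^jf_x(y,\dots,y)$, and $f$ is constant on $v+N$. Taking the terms of degree 1 and 2 in $y$, we obtain:

**(P)** *Every $H$-equivariant polynomial map $N\to V^*$ has the form $n\mapsto df_{v+n}$ with $f\in\mathbb C[V]^G$. Every $H$-equivariant polynomial map $N\to S^2V^*$ has the form $n\mapsto d^2f_{v+n}$ with $f\in\mathbb C[V]^G$.*

Products $df\cdot df'$ give nothing more, because along $v+N$ such a product is half the Hessian of $(f-f(v))(f'-f'(v))$.

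We will combine (P) with the invariance equation and its derivative:
$$df_x(Xx)=0,\qquad d^2f_x(Xx,y)=-df_x(Xy)\qquad(X\in\mathfrak g,\ x,y\in V).\tag{2}$$

**Step 1: $\mathfrak c=V^H$, and $V'=\mathfrak c\oplus\mathfrak gv$ is a submodule.**

Let $\xi:N\to V^*$ be a homogeneous equivariant polynomial map. By (P) and (2),
$$\xi(n)(Xv)+\xi(n)(Xn)=0.$$
The two terms have different degrees in $n$, so $\xi(n)(Xv)=0$. Since $(\mathfrak gv)^*\cong\mathfrak m$ is a direct summand of $V^*$, every equivariant polynomial map $N\to\mathfrak m$ is zero. In particular
$$\mathfrak m^H=0,\qquad\operatorname{Hom}_H(N,\mathfrak m)=0.$$
Hence $\mathfrak c=V^H$, and so $v\in\mathfrak c$. Also $\mathfrak g\mathfrak c=\mathfrak m\mathfrak c\subset\mathfrak gv$, because $\mathfrak m$ shares no irreducible constituent with $\mathfrak c\oplus N$.

Next, for any invariant $f$, the form $df_{v+n}$ is independent of $n$. It vanishes on $\mathfrak gv$ by the above. It vanishes on $N$ because $f$ is constant on $v+N$. Its value on a vector of $\mathfrak c$ is an $H$-invariant function of $n$, hence constant.

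Now let $b:N\to S^2V^*$ be linear and equivariant. By (P) and (2), for some invariant $f$,
$$b(n)(Xv,y)+b(n)(Xn,y)=-df_v(Xy).$$
The terms linear in $n$ give $b(n)(Xv,y)=0$. Hence $\operatorname{Hom}_H(N,S^2\mathfrak m)=0$.

For $X,Y\in\mathfrak m$, the $N$-component of $XYv$ is symmetric in $X$ and $Y$, since $[X,Y]v\in\mathfrak gv$. It therefore defines an $H$-map $S^2\mathfrak m\to N$, which must be zero. Thus
$$\mathfrak gV'\subset\mathfrak gv+\mathfrak m\mathfrak mv\subset V'.\tag{3}$$

**Step 2: the real $M$-module $\mathfrak m\cap\mathfrak k$ is irreducible.**

Otherwise, complexifying an orthogonal decomposition, we get $\mathfrak m=\mathfrak m_1\oplus\mathfrak m_2$, where the $\mathfrak m_i$ are nonzero, $H$-stable, and orthogonal for $(\,,)$. Let $b$ be the symmetric bilinear form on $V$ with radical $\mathfrak m_2v\oplus\mathfrak c\oplus N$ and with $b(Xv,Yv)=(X,Y)$ for $X,Y\in\mathfrak m_1$. It is $H$-invariant, so by (P) we have $b=d^2f_v$ for some invariant $f$. Put $\xi=df_v$. By (2),
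$$\xi(Xy)=-b(Xv,y)\qquad(X\in\mathfrak g,\ y\in V).$$
So $\xi\ne0$, and its stabilizer in $\mathfrak g$ is exactly $\mathfrak h\oplus\mathfrak m_2$.

A subalgebra preserves its orthogonal complement, so $[\mathfrak m_1,\mathfrak m_2]\subset\mathfrak m_1$. By symmetry $[\mathfrak m_1,\mathfrak m_2]\subset\mathfrak m_2$, and therefore $[\mathfrak m_1,\mathfrak m_2]=0$. The subalgebra generated by $\mathfrak m_2$ is then normalized by $\mathfrak h$, $\mathfrak m_1$ and $\mathfrak m_2$. It is thus a nonzero ideal, and it kills $\xi$. By complete reducibility it also kills a nonzero vector of $V$, a contradiction.

**Step 3: conclusion.**

An invariant real symmetric form on $\mathfrak m\cap\mathfrak k$ is diagonalizable with $M$-stable eigenspaces, so by Step 2 it is a multiple of $(\,,)$. Taking real and imaginary parts, we see that every $M$-invariant symmetric bilinear form on $\mathfrak m$ is a multiple of $(\,,)$.

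Since $\mathfrak m^H=0$, the spaces $\mathfrak c$ and $\mathfrak gv$ are orthogonal. So for $x\in\mathfrak c$ the $M$-invariant form $\langle XYv,x\rangle$ is symmetric, and
$$\langle XYv,x\rangle=a(x)\,(X,Y)\qquad(X,Y\in\mathfrak m)$$
for a conjugate-linear function $a:\mathfrak c\to\mathbb C$. If $a(x)=0$, then $x$ is orthogonal to $\mathfrak gV'$ by (3). But $\mathfrak gV'=V'$ because $V^G=0$, so $x=0$. Hence $\mathfrak c=\mathbb Cv$ and $\dim V/\!/G=1$.

Put $a=a(v)$. For $X,Y\in\mathfrak m$ we have $\langle Xv,Yv\rangle=\langle Y^*Xv,v\rangle=a\langle X,Y\rangle$, so $a>0$. If $V$ is irreducible, then $V=V'$. In that case $A/\sqrt a$ kills $\mathfrak h$ and maps $\mathfrak m$ isometrically onto $v^\perp$. This gives (1). ∎

## 3. An inequality for the highest weight

**Proposition 3.** *Let $G$ be simple and let $V$ be irreducible with highest weight $\lambda\neq0$. Suppose that $V$ has the 2-polarization property and that $\mathbb C[V]^G\neq\mathbb C$. Then for every root $\alpha$ with $(\lambda,\alpha)>0$,*
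$$(\lambda,\lambda-w_0\lambda)\le(\lambda,\theta)+(\lambda,\alpha).\tag{4}$$

*Proof.* For $y,z\in V$ define $\mu(y,z)\in\mathfrak g$ by $(\mu(y,z),X)=\langle Xy,z\rangle$ for all $X\in\mathfrak g$. Then $A^*y=\mu(y,v)$, so (1) reads
$$\mu(y,v)\,v=a\,\bigl(y-\langle y,v\rangle v\bigr).\tag{5}$$
We apply this to two vectors $y$.

*The first vector.* The $K$-orbit of a unit highest weight vector spans $V$. Choose $w$ in this orbit so that $|\langle w,v\rangle|$ is maximal. Multiply $w$ by a scalar of modulus one so that $s=\langle w,v\rangle>0$. Conjugating the Borel subalgebra by $K$, we may assume that $w$ is a highest weight vector, relative to a $*$-stable Cartan subalgebra $\mathfrak t$.

Let $h\in\mathfrak t$ correspond to $\lambda$ under $(\,,)$. Then $h^*=h$, and $h$ acts on vectors of weight $\nu$ by the scalar $(\lambda,\nu)$. Also $\langle Xw,w\rangle=(h,X)$ for all $X\in\mathfrak g$.

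By maximality, $\operatorname{Re}\langle Xw,v\rangle=0$ for $X\in\mathfrak k$. If $F$ is a negative root vector, then $F-F^*\in\mathfrak k$ and $F^*w=0$. Using both $F$ and $iF$, we get $\langle Fw,v\rangle=0$. Therefore $\mu(w,v)=sh$, and (5) with $y=w$ becomes
$$(h+a)v=(a/s)\,w.$$
Put $\Delta=(\lambda,\lambda)+a$ and $u=v-sw$. Pairing the last equation with $w$ gives $a=s^2\Delta$. It follows that
$$hu=-au,\qquad |u|^2=1-s^2>0.$$

*The second vector.* Let $\alpha$ be a root with $p=(\lambda,\alpha)>0$, let $0\ne F\in\mathfrak g_{-\alpha}$, and take $y=Fw$. Then $y\ne0$, $\langle y,v\rangle=0$, and $y$ has $h$-eigenvalue $\kappa=(\lambda,\lambda)-p$. For $X\in\mathfrak g$,
$$\langle Xy,w\rangle=\langle[X,F]w,w\rangle=(h,[X,F])=p\,(F,X).$$
Hence $\mu(y,v)=spF+Z$, where $Z=\mu(y,u)$. Moreover
$$([h,Z],X)=(Z,[X,h])=\langle Xhy,u\rangle-\langle Xy,hu\rangle=(\Delta-p)(Z,X),$$
so $[h,Z]=(\Delta-p)Z$. Equation (5) now reads
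$$(spF+Z)(sw+u)=ay.$$
The vector $Fu$ lies in the $h$-eigenspace for $\kappa-\Delta$, and $Zw$ lies in the one for $\kappa+\Delta$. The vectors $y$ and $Zu$ lie in the one for $\kappa$. Separating eigenvalues gives
$$Fu=0,\qquad Zu=s^2(\Delta-p)\,y.$$

The first equation holds for every $\alpha$ with $(\lambda,\alpha)>0$. So $u$ is killed by all negative eigenspaces of $\operatorname{ad}h$. Since $u$ generates $V$, the Poincaré–Birkhoff–Witt theorem shows that $-a$ is the least eigenvalue of $h$ on $V$. That eigenvalue is $(\lambda,w_0\lambda)$, so $\Delta=(\lambda,\lambda-w_0\lambda)$.

The second equation shows that $Z\ne0$ or $\Delta=p$. In either case $\Delta-p$ is an eigenvalue of $\operatorname{ad}h$. Hence $\Delta-p\le(\lambda,\theta)$, which is (4). ∎

## 4. Proof of Theorem 1

Let $\lambda$ be the highest weight of $V$. In §§4.1 and 4.2 we show that $V$ is on the list, or is the standard module of $\mathrm{Sp}_{2n}$ ($n\ge1$), or is a half-spin module of $\mathrm{Spin}_{10}$. In §4.3 we exclude the last two possibilities.

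### 4.1. The case $\mathbb C[V]^G\ne\mathbb C$

Normalize the form by $(\theta,\theta)=2$. Then each $(\omega_j,\theta)$ is a positive integer, and $(\omega_j,\alpha_j)=(\alpha_j,\alpha_j)/2\le1$.

Put $\ell=(\lambda,\theta)$ and choose $i$ with $p=(\lambda,\alpha_i)>0$. Since $\lambda-\ell\theta$ is a weight of $V$, inequality (4) gives
$$\ell^2\le(\lambda,\lambda-w_0\lambda)\le\ell+p\le2\ell.$$
So either $\ell=1$ and $\lambda=\omega_i$, or $\ell=p=2$ and $\lambda=2\omega_i$ with $\alpha_i$ long. In both cases $(\omega_i,\theta)=1$.

Put $\delta=(\omega_i,\omega_i-w_0\omega_i)$ and $q=(\omega_i,\alpha_i)$. For $\lambda=\omega_i$, inequality (4) says that $\delta\le1+q$. For $\lambda=2\omega_i$ we have $q=1$, and (4) says that $\delta\le1$. Here are all the $\omega_i$ with $(\omega_i,\theta)=1$, from the root data in [B]. There are none in type $E_8$.

| Type | Weight | $\delta$ | $q$ | When $\delta\le1+q$ |
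|---|---|---|---|---|
| $A_n$ | any $\omega_i$ | $\min(i,n+1-i)$ | $1$ | $i\le2$ or $i\ge n-1$ |
| $B_n$, $n\ge3$ | $\omega_1$ | $2$ | $1$ | always |
| $B_n$, $n\ge3$ | $\omega_n$ | $n/2$ | $1/2$ | $n=3$ |
| $C_n$, $n\ge2$ | $\omega_i$, $i<n$ | $i$ | $1/2$ | $i=1$ |
| $C_n$, $n\ge2$ | $\omega_n$ | $n$ | $1$ | $n=2$ |
| $D_n$, $n\ge4$ | $\omega_1$ | $2$ | $1$ | always |
| $D_n$, $n\ge4$ | $\omega_{n-1},\omega_n$ | $\lfloor n/2\rfloor$ | $1$ | $n\le5$ |
| $G_2$ | $\omega_1$ | $4/3$ | $1/3$ | always |
| $F_4$ | $\omega_4$ | $2$ | $1/2$ | never |
| $E_6$ | $\omega_1,\omega_6$ | $2$ | $1$ | always |
| $E_7$ | $\omega_7$ | $3$ | $1$ | never |

The conditions $q=1$ and $\delta\le1$ leave only $(2\omega_1,A_n)$ and its dual. In the last column, use duality, triality for $D_4$, and the identifications $(\omega_2,A_3)=(\omega_1,D_3)$ and $(\omega_2,C_2)=(\omega_1,B_2)$. Every solution is then on the list, except for the standard modules of $\mathrm{Sp}_{2n}$ and the half-spin modules of $\mathrm{Spin}_{10}$.

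### 4.2. The case $\mathbb C[V]^G=\mathbb C$

Here $\mathbb C[2V]^G=\mathbb C$. So $V$ is not self-dual, and $2\dim V\le\dim G$ by (T2). Modules that are not self-dual exist only in types $A_{n-1}$ ($n\ge3$), $D_n$ ($n\ge5$ odd) and $E_6$. We count the conjugates of weights under the Weyl group.

*Type $A_{n-1}$.* We have $\dim V<n^2/2$. A weight with three distinct coordinates has at least $n(n-1)$ conjugates, so $V$ has no such weight. Up to duality, therefore, $\lambda=m\omega_i$ with $i\le n/2$. If $m\ge2$, the weight $\lambda-\alpha_i$ has three distinct coordinates unless $\lambda=2\omega_1$, and $\dim S^2\mathbb C^n>n^2/2$. So $m=1$. Since $\binom n3>n^2/2$ for $n\ge6$, we get $i\le2$.

*Type $D_n$.* No coordinate of $\lambda$ vanishes, since $V$ is not self-dual. So $\lambda$ has $2^{n-1}r$ conjugates, where $r$ is the number of distinct arrangements of the absolute values of its coordinates. The bound $2^nr\le n(2n-1)$ forces $n=5$ and $r=1$. Thus $\dim V\le22$, and $\lambda=m\omega_5$ up to duality. Every nonzero weight of $D_5$ has at least 10 conjugates. If $m\ge2$, the shorter nonzero weight $\lambda-\alpha_5$ would give $\dim V\ge16+10$. So $m=1$.

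*Type $E_6$.* We have $\dim V\le39$. A nonzero dominant weight has 27 conjugates if it is a multiple of $\omega_1$ or $\omega_6$, and at least 72 otherwise. So $\lambda=m\omega_1$ up to duality. If $m\ge2$, the shorter nonzero weight $\lambda-\alpha_1$ would give $\dim V\ge54$. So $m=1$.

### 4.3. The two exceptions

In both cases we check the classical facts that $V$ has a dense orbit and that $2V$ has a nonconstant invariant. Together they contradict the 2-polarization property.

The group $\mathrm{Sp}_{2n}$ is transitive on nonzero vectors, and the symplectic form is an invariant of $2V$.

For $\mathrm{Spin}_{10}$ (compare [I]), the decomposition $S^2V=V_{2\lambda}\oplus\mathbb C^{10}$ gives an equivariant quadratic map $\gamma:V\to\mathbb C^{10}$ whose values span $\mathbb C^{10}$. So the scalar product $\gamma(x)\cdot\gamma(y)$ is a nonconstant invariant of $2V$.

The 16 weights of $V$ are the vectors $\frac12(\pm1,\dots,\pm1)$ with an even number of minus signs. Let $x_1,x_2$ be nonzero vectors of weights
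$$\nu_1=\tfrac12(1,1,1,1,1),\qquad\nu_2=\tfrac12(1,-1,-1,-1,-1),$$
and put $x=x_1+x_2$. Then $\mathfrak tx$ contains $x_1$ and $x_2$. Each remaining weight differs from some $\nu_i$ in exactly two signs. So it equals $\nu_i+\beta$ for a root $\beta$ with $(\nu_i,\beta)=-1$. Since $\nu_1+\nu_2=(1,0,0,0,0)$, we have $(\nu_{3-i},\beta)\ge0$, and so $\nu_{3-i}+\beta$ is not a weight. Hence $\mathfrak g_\beta x$ is the weight space of $\nu_i+\beta$. Thus $\mathfrak gx=V$, and the orbit of $x$ is dense.

This completes the proof of Theorem 1. ∎

## 5. Supplement: the complete classification

The following statement combines Theorem 1, its converse, and [S2, Corollaries 4.4 and 4.5]. Schwarz obtains the additional parts using the tables of [S1]. We use Proposition 2 and classical facts about the listed groups.

**Theorem 4.** *Let $G$ be simple, $V\neq0$, $V^G=0$ and $k\ge2$. Then $V$ has the $k$-polarization property if and only if, up to isomorphism of the image of $G$ in $\mathrm{GL}(V)$, we are in one of the following cases.*

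* **(a)** $\mathrm{SL}_n$ *on* $j\mathbb C^n$, *with* $jk<n$.
* **(b)** $\mathrm{SO}_n$ *on* $\mathbb C^n$, $n\ne4$, *with* $k<n$.
* **(c)** $\mathrm{Spin}_7$ *on* $\mathbb C^8$ *with* $k\le3$, *or* $G_2$ *on* $\mathbb C^7$ *with* $k=2$.
* **(d)** $\mathrm{SL}_{2m+1}$ *on* $\Lambda^2\mathbb C^{2m+1}$, $m\ge2$, *with* $k=2$.
* **(e)** $\mathrm{SL}_d$ *on* $S^2\mathbb C^d$ *or* $\mathrm{SL}_{2d}$ *on* $\Lambda^2\mathbb C^{2d}$, $d\ge3$, *or* $E_6$ *on* $\mathbb C^{27}$, *with* $k=2$.

*Proof.* By restriction, the property passes to submodules and to smaller $k$. The families (a)–(e) contain all the modules of Theorem 1. We first find the exact range of $k$ for each family, and then treat reducible modules.

**(a)** If $jk<n$, then $kV$ has a dense orbit. If $j<n\le jk$, then $V$ has a dense orbit while $kV$ has a determinant invariant. If $j\ge n$, the property already fails for the submodule $(n-1)\mathbb C^n$.

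**(b)** The algebra of polarizations is generated by the scalar products. By the first fundamental theorem [W], these generate the invariants of $\mathrm{SO}_n$ exactly when $k<n$.

**(c)** The compact group $\mathrm{Spin}_7$ is transitive on orthonormal triples in $\mathbb R^8$, and the compact group $G_2$ is transitive on orthonormal pairs in $\mathbb R^7$ [H]. So for the stated $k$, and for $k=1$, they have the same real orbits, and hence the same invariants, as the orthogonal group. For the next value of $k$, (T2) gives at least 11, respectively 7, independent invariants. There are only 10, respectively 6, scalar products.

**(d)** Any two skew forms $b_1,b_2$ on $\mathbb C^{2m+1}$ have a common isotropic subspace of dimension $m+1$. To see this, take $0\ne x\in\ker b_1$ and a hyperplane $U\ni x$ with $b_2(x,U)=0$, and apply induction to $U/\mathbb Cx$.

Now take the one-parameter subgroup with weight $-m$ on this subspace and weight $m+1$ on a complement. Pulling back by it contracts both forms to zero. So $\mathbb C[2V]^G=\mathbb C$. On the other hand, $\mathbb C[3V]^G\neq\mathbb C$ by (T2).

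**(e)** Here $V$ is the complexified Jordan algebra of Hermitian $d\times d$ matrices over $\mathbb R$, $\mathbb H$ or $\mathbb O$, with $d=3$ in the last case. Let $f$ be its determinant and $e$ its identity. We use the following standard facts [FK, SV].

* $G$ is transitive on $\{f=1\}$.
* $G_e$ is $\mathrm{SO}_d$, $\mathrm{Sp}_{2d}$ or $F_4$. It acts irreducibly, with finite kernel, on the traceless part $V_0$.
* $G_e$ induces all permutations of the diagonal entries, and the $G_e$-conjugates of the diagonal matrices are dense in $V$.

Write $f(x+ty)=\sum_j f_j(x,y)t^j$. For diagonal $x$ and $y$ this equals $\prod_i(x_i+ty_i)$. Hence $\Phi=(f_0,\dots,f_d):2V\to\mathbb C^{d+1}$ is surjective.

Let $0\neq\Psi\in\mathbb C[2V]^G$ be homogeneous of degree $m$. By the theorem on symmetric functions, $\Psi(e,\cdot)$ is a polynomial $P$ in $f_1(e,\cdot),\dots,f_d(e,\cdot)$. By transitivity and scaling,
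$$\Psi=t^mP(f_1/f_0,\dots,f_d/f_0)\quad\text{wherever } f_0=t^d\ne0.$$
This holds for each choice of $t$, so $d$ divides $m$. Thus $f_0^r\Psi=Q\circ\Phi$ for some polynomial $Q(z_0,\dots,z_d)$ and some least $r\ge0$. If $r>0$, surjectivity of $\Phi$ shows that $z_0$ divides $Q$, contradicting minimality. So $V$ has the 2-polarization property.

Suppose that it had the 3-polarization property. By (T1), setting the first argument equal to $e$ maps $\mathbb C[3V]^G$ onto $\mathbb C[2V]^{G_e}$. This map sends polarizations to polarizations. So the $G_e$-module $V$, and hence $V_0$, would have the 2-polarization property. But $f_2(e,\cdot)$ and $f_3(e,\cdot)$ are algebraically independent on $V_0$, contrary to Proposition 2.

**Reducible modules.** It suffices to consider $V=V_1\oplus V_2$ with the 2-polarization property and with $V_1,V_2$ irreducible. We show that $V$ is $2\mathbb C^n$ for $\mathrm{SL}_n$, or its dual.

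By Proposition 2, $\dim V/\!/G\le1$, so we may assume that $\mathbb C[V_2]^G=\mathbb C$. By Theorem 1 we may then take $G=\mathrm{SL}_n$.

Suppose that $\mathbb C[V]^G\ne\mathbb C$. Since $V^H=\mathbb Cv$, the nonzero closed orbit $Gv$ lies in one summand. That summand has a nonconstant invariant $f$, so it is $V_1$. All invariants of $V$ are algebraic over $\mathbb C[f]$. So neither they nor their polarizations depend on the $V_2$-variables.

By Theorem 1, $V_1$ is a space of symmetric or skew forms containing a nondegenerate form $e$. The orbit $Ge$ is closed, and $G_e=\mathrm{SO}_n$ or $\mathrm{Sp}_n$ preserves a nonzero bilinear form on $V_2$. By (T1), this form extends to an invariant of $2V$ that depends on the $V_2$-variables. This is a contradiction.

Hence $\mathbb C[2V]^G=\mathbb C$. By Theorem 1, each $V_i$ is, up to duality, $\mathbb C^n$ or a module in (d). The latter is excluded by (T2), since $n(n-1)+2n>n^2-1$. Finally $V_1\not\cong V_2^*$, because the pairing would be an invariant. So $V$ is $2\mathbb C^n$ or its dual. ∎
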